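\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{{\mathbb{CP}^1}}
\newcommand{\calo}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\Sb}{\mathcal S}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Stein moduli spaces of non-Hermitian Yang-Mills connections
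and of twistor lines.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the semisimple non-Hermitian Yang-Mills connections on a bundle
over a compact K\"ahler manifold form a Stein space. It contains the moduli
space of polystable bundles as a closed subset, and traces of holonomy
generate a dense subalgebra of its holomorphic functions. It thus replaces the
character variety when the Chern classes are arbitrary. The Stein property
holds for every elliptic gauge equation, including the complex instanton and
Yang-Mills equations.

We then answer the questions of Kaledin and Verbitsky on the convexity of the
space of twistor lines of a compact hyperk\"ahler manifold. This space is
always Zariski open in a Stein space. It is Stein for all K3 surfaces, and it
is not Stein for any metric on a known irreducible example of higher
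dimension. The volume is an exhaustion exactly when no induced complex
structure contains a rational curve. The space is a twisted cotangent bundle
exactly when the metric is flat.
\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{An overview}

Let $\B$ be a complex vector bundle of rank $r$ over a compact K\"ahler
manifold $M$. Following Kaledin and Verbitsky \cite{KV}, a connection on $\B$
is called {\bf non-Hermitian Yang-Mills} (NHYM) if its curvature $F$ satisfies
\begin{equation}\label{nhym}
F^{2,0}=F^{0,2}=0,\qquad \Lambda F=c\cdot\operatorname{id},
\end{equation}
where the constant $c$ is determined by the slope of $\B$. No compatibility
with a Hermitian metric is required. The solutions which do preserve a metric
correspond to polystable holomorphic bundles \cite{UY}. It is shown in
\cite{KV} that, near the stable ones, the moduli space of NHYM connections is a
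complexification of the moduli space of stable bundles.

The model for this theory is the case of flat connections. There the
complexification is a global object: the semisimple flat connections form the
character variety, which is affine, and whose functions are generated by
traces of monodromy. The last section of \cite{KV} asks how much of the global
picture survives. Pan, Shen and Zhang \cite{PSZ} proved that the semisimple
NHYM connections are those with a harmonic metric, and Wang \cite{Wa}
constructed a Hermitian metric on the unobstructed part of the moduli space.
On the other hand, Ren \cite{Re} showed that NHYM connections with zero Chern
classes need not be flat, and that the local parametrization of \cite{KV} fails
far from the Hermitian locus. Our first theorem describes the moduli space as
a whole.

A connection is {\bf semisimple} if its holonomy representation is completely
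reducible. For a piecewise smooth loop $\gamma$, the {\bf Wilson loop}
$W_\gamma(\nabla)$ is the trace of the holonomy of $\nabla$ along $\gamma$.

\begin{theorem}\label{A}
The isomorphism classes of semisimple NHYM connections on $\B$ are the points
of a natural Stein space $\M$. Polynomials in the Wilson loops are dense in
$\calo(\M)$. The moduli space of polystable holomorphic structures on $\B$ is
the closed subset of $\M$ on which $|W_\gamma|\le r$ for all $\gamma$.
\end{theorem}

There is no assumption on the Chern classes or on the smoothness of $\M$. The
K\"ahler structure plays no role in the Stein property either.
Theorem~\ref{general} applies equally to complex anti-self-dual connections on
any closed Riemannian $4$-manifold, to complex $G_2$- and
$\operatorname{Spin}(7)$-instantons, and to the full complex Yang-Mills
equation.

The holonomy of a non-flat connection does not factor through a finitely
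generated group, so the construction of the character variety is unavailable.
Indeed, $\M$ need not be algebraic (Example~\ref{ball}). Instead we use radial
gauges to embed the framed connections, modulo gauge, as a closed subset of a
Fr\'echet space in which bounded sets are relatively compact. Linear
functionals on this space give holomorphic convexity, and ellipticity gives
finite dimension. That Wilson loops separate complex connections, as far as
any invariant functions can, was known before; see \cite{AL} for $SL(2,\C)$.

Now let $M$ be a compact hyperk\"ahler manifold, with twistor space
$\pi:X\to\cp$ and fibers $M_\lambda=\pi^{-1}(\lambda)$. A {\bf twistor line}
is any holomorphic section of $\pi$. The space $\Sec(M)$ of twistor lines is a
complexification of $M$, whose points give the {\bf horizontal} lines. It
enters the theory because fiberwise stable bundles on a twistor space
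correspond to twistor lines of the Mukai dual manifold \cite[Theorem 7.2]{KV}.
The volume $v$ of a line is a strictly plurisubharmonic function on $\Sec(M)$
\cite[Proposition 8.15]{KV}. Kaledin and Verbitsky single out the question
whether $v$ is an exhaustion, and they expect $\Sec(M)$ to be Stein. For
compact Mukai duals they conjecture that it is a twisted cotangent bundle
$\Omega_\omega M$ \cite[\S\S8.3--8.4]{KV}. The answers are as follows.

\begin{theorem}\label{B}
Let $M$ be a compact hyperk\"ahler manifold.
\begin{enumerate}
\item[(i)] The Barlet space of curves in $X$ is holomorphically convex, and
$\Sec(M)$ is Zariski open in a Stein space to which $v$ extends as a
plurisubharmonic exhaustion.
\item[(ii)] The function $v$ is an exhaustion of $\Sec(M)$ if and only if no
fiber $M_\lambda$ contains a rational curve. This holds if $M$ is flat, and
fails if a finite cover of $M$ has an irreducible factor with $b_2\ge5$.
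\item[(iii)] If $M$ is a K3 surface, then $\Sec(M)$ is Stein.
\item[(iv)] If $M$ has deformation type $K3^{[n]}$ or $\mathrm{Kum}_n$ with
$n\ge2$, $OG6$ or $OG10$, then $\Sec(M)$ is not Stein, whatever the metric.
\item[(v)] $\Sec(M)$ has a component isomorphic to $\Omega_\omega M$ if and
only if $M$ is flat.
\end{enumerate}
\end{theorem}

Deschamps, Le Du and Mourougane \cite{DDM} proved that the cycle space is
pseudoconvex. For K3 surfaces, Verbitsky \cite[Theorem 2.18]{Ve} proved that
the space of rational curves in $X$, degenerate cycles included, is Stein. Part
(i) extends this to all dimensions. Parts (ii)--(iv) concern what happens when
the degenerate cycles are removed. The Stein property of $\Omega_\omega M$ was
studied by Greb and Wong \cite{GW} and by H\"oring and Peternell \cite{HP}; the
idea of testing it on the normal bundle at infinity, used in (v), comes from
there.

Two limitations should be stated. The last clause of (ii) uses the recent
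proof of the hyperk\"ahler SYZ conjecture \cite{EM,OA}, and does not cover
hypothetical manifolds with $b_2\le4$. Also, the degenerations which prove
(ii) and (iv) take place outside the component of the horizontal lines. On
that component we prove the failure of exhaustion only for K3 metrics near the
Kummer limit (Proposition~\ref{kummer}).

\subsection{Contents}

\begin{itemize}
\item Section~\ref{s.gauge} constructs the Stein moduli space for an elliptic
gauge equation and proves Theorem~\ref{A}. The later sections do not depend on
it.
\item Section~\ref{s.cycles} treats the space of curves in a twistor space and
proves Theorem~\ref{B}(i).
\item In Section~\ref{s.bubble} we attach rational curves to twistor lines and
prove (ii).
\item Section~\ref{s.stein} contains the proofs of (iii) and (iv).
\item Section~\ref{s.cot} deals with the twisted cotangent bundle and proves
(v).
\item Section~\ref{s.open} lists some open questions.
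\end{itemize}

Complex spaces are reduced, Hausdorff and second countable. They may have
infinitely many components, of unbounded dimension. We abbreviate
``plurisubharmonic'' to ``psh''.

\section{Moduli of complex connections.}\label{s.gauge}

\subsection{Elliptic gauge equations}

In this section $M$ is any closed connected manifold, and $\B$ is a complex
vector bundle of rank $r$ on $M$. Let $\A^p$ be the space of smooth $p$-forms
with values in $\End\B$.

\begin{defn}
A {\bf gauge equation} is a gauge-equivariant map $\Phi$ from connections on
$\B$ to sections of $Q\otimes\End\B$, for a fixed complex vector bundle $Q$,
such that for every $\nabla$
\[
\Phi(\nabla+a)=\Phi(\nabla)+La+N(a),\qquad a\in\A^1 .
\]
Here $L$ is a complex linear differential operator of order $m\ge1$, and $N$
is a complex polynomial in the derivatives of $a$ of order less than $m$, with
smooth coefficients and no constant or linear term. The equation is {\bf
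elliptic} if the symbol of $L$ at each real covector $\eta\ne0$ has kernel
$\eta\otimes\End\B$. A {\bf solution} is a smooth connection with
$\Phi(\nabla)=0$.
\end{defn}

\begin{example}\label{examples}
(a) The system \eqref{nhym} is elliptic. If $\eta\wedge a$ has type $(1,1)$,
then $a=\eta^{1,0}u+\eta^{0,1}u'$, and $\Lambda(\eta\wedge a)=0$ gives $u=u'$.

(b) Let $\mathfrak g\subset\Lambda^2T^*M$ be a real subbundle containing no
non-zero decomposable form. The equation $F\in\mathfrak g\otimes\End\B$ is
elliptic, as one sees by taking real and imaginary parts of the matrix entries
of $\eta\wedge a$. This covers flat connections, anti-self-dual connections,
the autodual connections of \cite{KV}, and $G_2$- and
$\operatorname{Spin}(7)$-instantons.

(c) The Yang-Mills equation $d_\nabla{*F}=0$ on a Riemannian manifold is
elliptic, with $m=2$.
\end{example}

\subsection{Framed connections in the radial gauge}

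Fix a point $o\in M$ and a frame of $\B_o$. A gauge transformation is {\bf
based} if it is the identity at $o$. A {\bf framed class} is a smooth
connection modulo based gauge transformations. The set of framed classes
carries the quotient of the $C^\infty$-topology, and an action of
$GL_r=\operatorname{Aut}\B_o$ whose orbits are the isomorphism classes.

Cover $M$ by finitely many open coordinate balls $U_\alpha$, with $U_0$
centered at $o$. Join $o$ to the center of each ball by a path, constant for
$U_0$. Given $\nabla$, transport the fixed frame along this path and then
along the radii of $U_\alpha$. We obtain smooth frames $e_\alpha$ over
$U_\alpha$. Write $\nabla e_\alpha=e_\alpha A_\alpha$ and
$e_\beta=e_\alpha g_{\alpha\beta}$, and put
\[
j(\nabla)=(A_\alpha,g_{\alpha\beta})\in
V=\prod_\alpha\Omega^1(U_\alpha,\Mat_r)\times
\prod_{\alpha,\beta}C^\infty(U_\alpha\cap U_\beta,\Mat_r).
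\]
We give $V$ the topology of smooth convergence on compact sets. It is a
separable Fr\'echet space, and its bounded subsets are relatively compact by
the Arzel\`a--Ascoli theorem. The map $j$ is continuous, depends only on the
framed class, and is equivariant for the action of $GL_r$ on $V$ by
conjugation.

\begin{lemma}\label{embed}
The map $j$ is a homeomorphism from the space of framed classes onto a closed
subset of $V$.
\end{lemma}

\begin{proof}
If $j(\nabla)=j(\nabla')$, the maps $e_\alpha\mapsto e'_\alpha$ glue to a
based gauge transformation taking $\nabla$ to $\nabla'$. So $j$ is injective.

Suppose that $j(\nabla_i)=(A^i_\alpha,g^i_{\alpha\beta})$ converges to
$(A_\alpha,g_{\alpha\beta})$. The cocycle and compatibility relations pass to
the limit. The limit therefore defines a bundle $\B_\infty$ with local frames
$e_\alpha$ and a connection $\nabla_\infty$. Choose a partition of unity
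$\chi_\beta$ with compact supports in the $U_\beta$ and with $\chi_0(o)=1$.
Define
\[
u_i=\sum_\beta\chi_\beta\,e_\beta\circ(e^i_\beta)^{-1}:\ \B\to\B_\infty .
\]
In the frames $e^i_\alpha$ and $e_\alpha$ this map has the matrix
$\sum_\beta\chi_\beta g_{\alpha\beta}g^i_{\beta\alpha}$, which tends to the
identity smoothly on compact subsets of $U_\alpha$. Hence for large $i$ it is
an isomorphism respecting the frames at $o$, and
$u_i\cdot\nabla_i\to\nabla_\infty$ smoothly. Identify $\B_\infty$ with $\B$ by
one of these isomorphisms. Then the framed classes of the $\nabla_i$ converge
to that of $\nabla_\infty$. Thus the image of $j$ is closed, and $j^{-1}$ is
continuous.
\end{proof}

\subsection{The space of framed solutions}

Fix an elliptic gauge equation, and let $\RR$ be the space of framed classes
of solutions. By Lemma~\ref{embed} it is a closed subset of $V$. In particular
it is Hausdorff and second countable. By a {\bf coordinate function} on $\RR$
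we mean a matrix entry of $g_{\alpha\beta}(x)$ for a point $x$, or of
$A_\alpha(\xi)$ for a tangent vector $\xi$.

\begin{prop}\label{charts}
The space $\RR$ is a complex space with a holomorphic action of $GL_r$. The
coordinate functions are holomorphic, and their differentials span all the
Zariski cotangent spaces.
\end{prop}

\begin{proof}
We use Kuranishi's method. Fix a solution $\nabla$ and auxiliary metrics on
$M$ and $\B$. Let $\A^p_k$ be the Sobolev completion of order
$k>m+2+\frac12\dim M$. Choose a subspace $D\subset\A^0$ which contains
$\ker\nabla$ and is mapped isomorphically onto $\End\B_o$ by evaluation. Put
$\Sigma=\ker\nabla^*\oplus\nabla D\subset\A^1_k$. Hodge theory for
$\nabla^*\nabla$ gives
\[
\A^1_k=\nabla\{u\in\A^0_{k+1}: u(o)=0\}\oplus\Sigma,\qquad
\|u\|_{k+1}\le C\|\nabla u\|_k\ \text{ if } u(o)=0 .
\]
By the inverse function theorem, the map $(u,a)\mapsto u\cdot(\nabla+a)$, with
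$u$ based and $a\in\Sigma$, is biholomorphic near $(1,0)$. If
$u\cdot(\nabla+a)=\nabla+a'$ for an arbitrary based $u$, then
$\nabla u=ua-a'u$, and so
\[
\|u-1\|_{k+1}\le C'(\|a\|_k+\|a'\|_k)(1+\|u-1\|_{k+1}).
\]
For small $a,a'\in\Sigma$ this forces $u$ to be close to $1$, and hence $a=a'$.

The system $(L,\nabla^*)$ has injective symbol. So $L|_\Sigma$ has closed
range and a finite-dimensional kernel of smooth forms. Projecting the equation
onto this range, we see that the set $K$ of small $a\in\Sigma$ with
$\Phi(\nabla+a)=0$ is an analytic subset of a finite-dimensional submanifold
tangent to $\ker L|_\Sigma$. For $a\in K$ we have $La=-N(a)$, while
$\nabla^*a$ lies in a finite-dimensional space of smooth sections. Elliptic
bootstrapping shows that $a$ is smooth, with locally uniform bounds in every
Sobolev norm. Thus the Sobolev and smooth topologies agree on $K$. A gauge
transformation between smooth connections is smooth, so $K\to\RR$ is an open
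embedding.

These are the charts. A transition map is a fixed gauge transformation
followed by the projection onto a slice, so it is holomorphic. An element
$h\in GL_r$ near $1$ acts through the gauge transformation $1+\chi(h-1)$,
where $\chi$ is a cutoff function at $o$. Hence the action is holomorphic. The
coordinate functions are obtained by solving linear ordinary differential
equations, so they are holomorphic on all of $\nabla+\A^1_k$.

Finally, suppose that $a\in\ker L|_\Sigma$ annihilates all coordinate
functions. Differentiate the frames $e_\alpha$ along $\nabla+ta$. The
endomorphisms $\dot e_\alpha e_\alpha^{-1}$ glue to some $u\in\A^0$ with
$u(o)=0$ and $a=-\nabla u$. Since $a\in\Sigma$, we get $a=0$.
\end{proof}

\begin{prop}\label{Rstein}
The space $\RR$ is Stein, and polynomials in the coordinate functions are
dense in $\calo(\RR)$.
\end{prop}

\begin{proof}
Let $K\subset\RR$ be compact, and let $\widehat K$ be its hull with respect to
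these polynomials. The value at a point of any partial derivative of an entry
of $A_\alpha$ or $g_{\alpha\beta}$ is a limit of difference quotients. These
are linear combinations of coordinate functions, and they converge uniformly
on bounded subsets of $V$. Hence every such derivative is bounded on
$\widehat K$ by its maximum on $K$. So $\widehat K$ is bounded and closed in
$V$, and therefore compact. The coordinate functions also separate points.
Thus $\RR$ is Stein.

Density follows by the Oka--Weil argument. By Proposition~\ref{charts},
finitely many polynomials embed a neighborhood of $\widehat K$ as a closed
subspace of a polydisc. A holomorphic function extends to the polydisc, and we
approximate it by its Taylor polynomials.
\end{proof}

\subsection{Conclusion}

We use Snow's theorem \cite{Sn}. If a reductive group $G$ acts holomorphically
on a Stein space $R$, there is a Stein quotient $R\to R/\!/G$ with
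$\calo(R/\!/G)=\calo(R)^G$, and each fiber contains exactly one closed orbit.

\begin{theorem}\label{general}
For every elliptic gauge equation, $\M=\RR/\!/GL_r$ is a Stein space with the
following properties.
\begin{enumerate}
\item[(a)] Its points are the isomorphism classes of semisimple solutions.
\item[(b)] Polynomials in the Wilson loops are dense in $\calo(\M)$.
\item[(c)] A semisimple solution preserves a Hermitian metric if and only if
$|W_\gamma|\le r$ for all loops $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $V=V_0\otimes\Mat_r$. The entries of $j(\nabla)$ span a
finite-dimensional subspace of $V_0$, so $j(\nabla)$ is a finite tuple of
matrices. By Lemma~\ref{embed}, the orbit of $\nabla$ is closed if and only if
the conjugacy class of this tuple is closed. By \cite{Ar}, this means that the
tuple acts on $\C^r$ completely reducibly. A subspace of $\C^r$ is invariant
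under all values of $A_\alpha$ and $g_{\alpha\beta}$ exactly when it is the
fiber at $o$ of a parallel subbundle. So the closed orbits are those of
semisimple solutions.

(b) Apply Proposition~\ref{Rstein} and average over $U(r)$. We find that the
invariant polynomials in the matrices $g_{\alpha\beta}(x)$, $A_\alpha(\xi)$
are dense in $\calo(\M)$. These are polynomials in traces of products
\cite{Pr}. Each $g_{\alpha\beta}(x)$ is the holonomy of a loop at $o$. Let
$\gamma_\eps$ be the loop which runs radially to the foot of $\xi$, moves for
time $\eps$ along $\xi$, and returns radially. Its holonomy is
$1-\eps A_\alpha(\xi)+O(\eps^2)$, locally uniformly on $\RR$. A product of
holonomies is a holonomy, so each trace of a product is a limit of linear
combinations of Wilson loops.

(c) The condition is clearly necessary. Conversely, the holonomy group of a
semisimple connection spans a semisimple subalgebra of $\Mat_r$, on which the
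trace form is non-degenerate. If all traces are bounded, then so is the group,
and it preserves a Hermitian metric.
\end{proof}

By Example~\ref{examples}(a) and the Uhlenbeck--Yau theorem \cite{UY}, this
proves Theorem~\ref{A}.

\begin{rem}
A parallel subbundle of a NHYM bundle satisfies \eqref{nhym} with the same
$c$, so it has the same slope. Hence the $(0,1)$-stable connections of
\cite{KV} have irreducible holonomy, and their moduli space is an open subset
of $\M$.
\end{rem}

\begin{rem}
Let $G\subset GL_r$ be a reductive subgroup. The framed solutions with
holonomy in $G$ form a closed analytic subset $\RR_G\subset\RR$. So the moduli
space $\RR_G/\!/G$ of solutions with structure group $G$ is Stein as well.
\end{rem}

\begin{example}\label{ball}
``Stein'' cannot be improved to ``affine''. Complex instantons of rank $2$ and
charge $1$ on $S^4$ correspond to null-correlation bundles on $\mathbb{CP}^3$
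with no real jumping line. These are the points
$[z]\in\mathbb P(\R^{5,1}\otimes\C)$ such that $z$ is orthogonal to no non-zero
real null vector. They form the crown domain of hyperbolic $5$-space, which is
biholomorphic to a bounded domain, the Lie ball.
\end{example}

\section{Curves in twistor spaces.}\label{s.cycles}

\subsection{The volume function}

From now on $M$ is a compact connected hyperk\"ahler manifold of real
dimension $4n$, with K\"ahler forms $\omega_1,\omega_2,\omega_3$. We regard
$\lambda\in\cp$ as a unit vector $(x_1,x_2,x_3)$. On $X=M\times\cp$ put
$\omega=\sum x_i\omega_i$, and let $\mu$ be the area form of the unit sphere.
Then $\omega+\mu$ is the Hermitian form of the product metric. The following
identity appears in \cite[\S8.4]{KV} and \cite{DDM}.

\begin{lemma}\label{hess}
With $dd^c=2\sqrt{-1}\,\partial\bar\partial$, we have
$dd^c\omega=2\mu\wedge\omega$.
\end{lemma}

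\begin{proof}
Write $\omega_i=x_i\omega+\alpha_i+\bar\alpha_i$ with $\alpha_i$ of type
$(2,0)$. Since $d\omega_i=0$, we have $dd^c(x_i\omega)=0$. Since
$\sum x_idx_i=0$, we have $\partial\omega=\sum\bar\partial x_i\wedge\alpha_i$,
and so $\bar\partial x_j\wedge\partial\omega=0$. As $dd^cx_j=-2x_j\mu$, it
follows that $0=dd^c(x_j\omega)=x_j(dd^c\omega-2\mu\wedge\omega)$.
\end{proof}

Let $\CC$ be the Barlet space of effective $1$-cycles in $X$ (see \cite{BM}),
and let $\CC^d\subset\CC$ be the open and closed subset of cycles of degree
$d$ over $\cp$. The volume $v(\Gamma)=\int_\Gamma(\omega+\mu)$ is continuous
on $\CC$, and it is proper by Bishop's theorem. Every cycle is the sum of its
{\bf vertical part}, contained in fibers of $\pi$, and its {\bf dominant
part}. A curve $C\subset M_\lambda$ satisfies
\begin{equation}\label{vector}
\Big(\int_C\omega_1,\int_C\omega_2,\int_C\omega_3\Big)=v(C)\,\lambda .
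\end{equation}
Curves of bounded volume have finitely many real homology classes. Therefore
the vertical curves of volume at most $c$ lie over a finite set
$T_c\subset\cp$, and their volumes take finitely many values.

Fix $d$, and put $\CC_c=\{v<c\}\subset\CC^d$. For $a\notin T_c$, a cycle
$\Gamma\in\CC_c$ meets $M_a$ properly. The intersection
$\ev_a(\Gamma)\in\operatorname{Sym}^dM_a\subset\operatorname{Sym}^dX$ depends
holomorphically on $(a,\Gamma)$.

\begin{lemma}\label{psh}
The function $v$ is psh. Moreover, let $\Gamma_0\in\CC_c$ and $a\notin T_c$,
and let $\sigma$ be a holomorphic map from a neighborhood of $\ev_a(\Gamma_0)$
in $\operatorname{Sym}^dM_a$ to $\C^N$. Then $v-\eps|\sigma\circ\ev_a|^2$ is
psh near $\Gamma_0$ for small $\eps>0$.
\end{lemma}

\begin{proof}
By \cite{FN} it suffices to test on holomorphic discs $t\mapsto\Gamma_t$. The
graph of such a disc is an analytic $2$-cycle, proper over the disc, and
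$dd^cv$ is the direct image of $2\mu\wedge\omega$ from this graph. Outside a
proper analytic subset we can locally write
$\ev_b(\Gamma_t)=\sum_ky_k(b,t)$ with $y_k$ holomorphic. Up to a positive
constant, we then have the equality of distributions
\begin{equation}\label{levi}
\partial_t\partial_{\bar t}\,v=\int_{\cp}\sum_k|\partial_ty_k(b,t)|^2\,\mu(b).
\end{equation}
So $v$ is psh. Extend $\sigma$ to a neighborhood in $\operatorname{Sym}^dX$,
and put $h(b,t)=\sigma(\ev_b\Gamma_t)$ for $b$ in a small disc $D$ around $a$.
The pullback of $\sigma$ to $X^d$ has locally bounded differential. The mean
value inequality gives
\[
|\partial_th(a,t)|^2\le C\int_D|\partial_th|^2\mu\le
C'\int_D\sum_k|\partial_ty_k|^2\mu ,
\]
uniformly for discs near $\Gamma_0$. Now compare with \eqref{levi}.
\end{proof}

\subsection{Reduction of the cycle space}

Vertical components may move in compact families, so $\CC$ is not Stein in
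general. We contract these families.

\begin{theorem}\label{convex}
There are a Stein space $Y$ and a proper surjective holomorphic map
$\rho:\CC\to Y$ with $\rho_*\calo=\calo$. The fibers of $\rho$ are the
connected components of the sets of cycles with a given dominant part. The
function $v$ descends to a psh exhaustion of $Y$. In particular, $\CC$ is
holomorphically convex.
\end{theorem}

\begin{proof}
Fix $d$ and $c$. Two cycles in $\CC_{c+1}$ have the same dominant part if and
only if $\ev_a$ agrees on them for all $a\notin T_{c+1}$. These conditions are
analytic. On the relatively compact set $\CC_c\times\CC_c$, finitely many of
them suffice, say those with $a\in F$. Consider
\[
\ev=(\ev_a)_{a\in F}:\ \CC_c\to P=\prod_{a\in F}\operatorname{Sym}^dM_a .
\]
On a fiber of $\ev$ the function $v$ takes finitely many values. Hence the
fibers are compact, and $v$ is constant on their connected components.

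A holomorphic map with compact fibers has a Stein factorization \cite{Ca}.
That is, the set $Y_c$ of components of the fibers is a complex space, the map
$\rho:\CC_c\to Y_c$ is proper with $\rho_*\calo=\calo$, and $\ev$ induces a
map $Y_c\to P$ with discrete fibers. The spaces $Y_c$ do not depend on $F$.
They glue to a space $Y$, on which $v$ is a continuous exhaustion with
$Y_c=\{v<c\}$. Germs of discs in $Y$ lift to $\CC$ after a ramified covering,
so plurisubharmonicity descends. Lemma~\ref{psh} and the properness of $\rho$
thus give:
\begin{itemize}
\item[$(*)$] for each local embedding $\sigma$ of $P$ in $\C^N$, the function
$v-\eps|\sigma\circ\ev|^2$ is psh for small $\eps>0$, locally on $Y_c$.
\end{itemize}

Let $y\in Y_c$. As the fibers of $\ev$ are discrete, there are neighborhoods
$U\ni y$ and $W\ni\ev(y)$ such that $\ev:U\to W$ is proper and $U$ has an
embedding $z$ in an affine space. Take a smooth function $\chi$ with compact
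support in $W$ and $\chi(\ev y)\ne0$. The function
$\psi_y=(\chi\circ\ev)^2|z|^2$ extends by zero to $Y_c$. In the ambient
coordinates $(z,\sigma)$, the Levi form of $\chi^2|z|^2$ is at least
$\frac12\chi^2|dz|^2-C|d\sigma|^2$.

Given $c'<c$, choose finitely many $y$ such that the sets
$\{\chi\circ\ev\ne0\}\subset U$ cover $\{v\le c'\}$. Let $\psi$ be the sum of
the corresponding $\psi_y$. By $(*)$, the function $v+\delta\psi$ is strictly
psh near $\{v\le c'\}$ for small $\delta>0$. Hence
$v+\delta\psi+(c'-v)^{-1}$ is a strictly psh exhaustion of $Y_{c'}$, and
$Y_{c'}$ is Stein \cite{Na}.

A sublevel set of a continuous psh function on a Stein space is Runge
\cite{Na}. So $Y$ is an increasing union of Stein open sets, each Runge in the
next. Such a union is Stein \cite{St}.
\end{proof}

\subsection{Limits of twistor lines}

The twistor lines are the cycles in $\CC^1$ without vertical part. Their
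complement is analytic, being the image of the proper addition map
$\CC^1\times(\CC^0\setminus\{0\})\to\CC^1$. So the closure $\Sb$ of $\Sec(M)$
is a union of irreducible components of $\CC^1$. A twistor line is a whole
fiber of $\rho$, because $v$ is constant on the fibers. Hence $\rho$ embeds
$\Sec(M)$ as a dense Zariski open subset of the Stein space $\rho(\Sb)$. This
proves Theorem~\ref{B}(i).

The normal bundle of any twistor line has rank $2n$ and degree $2n$, since the
vertical tangent bundle $T_\pi$ has a symplectic form with values in
$\pi^*\calo(2)$. So $\Sec(M)$ has dimension at least $4n$ everywhere. A
horizontal line has normal bundle $\calo(1)^{2n}$. Near it $\Sec(M)$ is smooth
of dimension $4n$, and each $\ev_a$ is a submersion.

\begin{lemma}\label{rational}
Every cycle in $\Sb$ is connected, and its components are rational curves.
\end{lemma}

\begin{proof}
Choose a disc $\Delta\to\Sb$ centered at the cycle, with $\Delta\setminus0$
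mapped to $\Sec(M)$. Its graph is a proper modification of $\Delta\times\cp$.
It is therefore dominated by an iterated blow-up of $\Delta\times\cp$, whose
central fiber is a tree of rational curves.
\end{proof}

\section{Degenerations of twistor lines.}\label{s.bubble}

\subsection{Minimal rational curves}

\begin{defn}
A rational curve $C\subset M_\lambda$ is {\bf minimal} if its class in
$H_2(M,\R)$ is not a sum of two or more classes of rational curves in
$M_\lambda$. We denote by $H_C$ the space of holomorphic maps
$\cp\to M_\lambda$ in the class of $C$.
\end{defn}

Volumes of curves are bounded below, so the class of every rational curve is a
sum of minimal ones. The next bound is essentially due to Amerik and Verbitsky
\cite[\S4]{AV}. We include a proof.

\begin{lemma}\label{dim}
If $C$ is minimal, then $\dim H_C\le2n+1$.
\end{lemma}

\begin{proof}
Let $x\ne y$, and let $H'$ be an irreducible component of
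$\{f\in H_C:f(0)=x,\ f(\infty)=y\}$. By minimality no sequence in $H'$ can
break, so $H'/\C^*$ is compact by Gromov's theorem. In coordinates at $x$ and
$y$, let $a_j$ and $b_k$ be Taylor coefficients of $f$ of order $j$ at $0$ and
of order $k$ at $\infty$. The functions $a_j^kb_k^j$ are $\C^*$-invariant, and
hence constant on $H'$. Choose $b_k\not\equiv0$ with $k\ge1$. On the set
$\{b_k=1\}$ every $a_j$ takes finitely many values, so this set is discrete.
Thus $\dim H'=1$.

Now let $f$ be a general point of a component of $H_C$, with tangent space
$T\subset H^0(f^*TM_\lambda)$. The evaluation maps of $T$ at $0$ and at
$\infty$ have the same rank $p$. Let $T_0$ be the kernel of the first. By the
above, evaluation at $\infty$ has a one-dimensional kernel on $T_0$. The
holomorphic symplectic pairing of two elements of $T$ is a constant function
on $\cp$, so it vanishes if one of them lies in $T_0$. Evaluating at $\infty$
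gives $\dim T_0-1\le2n-p$. Hence $\dim T=p+\dim T_0\le2n+1$.
\end{proof}

\begin{prop}\label{smooth}
Let $C$ be a minimal rational curve, and let $\ell$ be a horizontal line
meeting $C$. Then $\ell+C\in\Sb$.
\end{prop}

\begin{proof}
Choose an affine coordinate $\lambda$ on $\cp$ with $C\subset M_0$, and a
birational parametrization $f$ of $C$ with $f(0)\in\ell$. Consider the family
of curves
\[
\mathcal D=\{(\lambda-a)z=t\}\subset\cp\times\cp\times\Delta^2
\]
over the bidisc with coordinates $(a,t)$. For $t\ne0$ the fiber is a copy of
the $\lambda$-line. For $t=0$ it is $\{z=0\}\cup\{\lambda=a\}$. The pair
$(\ell,f)$ is a section, over the central fiber, of the submersion
$\mathcal D\times_{\cp}X\to\mathcal D$.

The image $G$ of this section is a local complete intersection in a complex
manifold. Its normal bundle $N$ is an extension of $\calo^2$ by the pullback
of $T_\pi$, which has rank $2n$ and total degree $2n$. Since the obstructions
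lie in $H^1(N)$, the Douady space has dimension at least $\chi(N)=4n+2$ at
$G$. Its points near $G$ are sections over fibers of $\mathcal D$.

Consider those with $t=0$. They consist of a twistor line near $\ell$ and a
map $\cp\to M_a$ near $f$, which agree at the node. As each $T_c$ is finite,
$a=0$. By Lemma~\ref{dim} these points form a set of dimension at most
$2n+(2n+1)<4n+2$. Hence $G$ is a limit of points with $t\ne0$. Their images in
$X$ are twistor lines converging to $\ell+C$.
\end{proof}

\subsection{The exhaustion problem}

For an irreducible hyperk\"ahler manifold, let $q$ be the Beauville--Bogomolov
form. It is positive on the span of the $[\omega_i]$ and negative on the
orthogonal complement. Every real class is of type $(1,1)$ on some
$M_\lambda$: take for $\lambda$ the direction of its projection to this span.
We need three known results.
\begin{itemize}
\item[(F1)] A class in the positive cone is K\"ahler if and only if it is
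positive on all rational curves \cite{Bo}.
\item[(F2)] A non-trivial nef line bundle $L$ with $q(L)=0$ defines a
Lagrangian fibration (\cite[Theorem 1.2]{EM}, \cite{OA}).
\item[(F3)] An irreducible hyperk\"ahler manifold with a Lagrangian fibration
contains a rational curve \cite[Lemma 3.2]{KaV}.
\end{itemize}

\begin{theorem}\label{exh}
The function $v$ is an exhaustion of $\Sec(M)$ if and only if no $M_\lambda$
contains a rational curve. If a finite cover of $M$ has an irreducible factor
with $b_2\ge5$, then $v$ is not an exhaustion, and $\Sec(M)$ has infinitely
many connected components.
\end{theorem}

\begin{proof}
As $v$ is continuous and proper on $\Sb$, it is an exhaustion of $\Sec(M)$ if
and only if $\Sec(M)=\Sb$. The first assertion now follows from
Lemma~\ref{rational} and Proposition~\ref{smooth}.

Let $M'$ be an irreducible factor with $b_2\ge5$. By Meyer's theorem there is
an integral class $z\ne0$ with $q(z)=0$. For a suitable $\lambda$, it lies on
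the boundary of the positive cone of $M'_\lambda$. If $M'_\lambda$ had no
rational curves, $z$ would be nef by (F1), contradicting (F2) and (F3). So
$M'_\lambda$, and hence $M_\lambda$, contains a rational curve. The rational
isotropic classes are dense in the real isotropic cone, so this happens for
infinitely many $\lambda$. By \eqref{vector}, the twistor lines given by
Proposition~\ref{smooth} for different $\lambda$ are not homologous.
\end{proof}

A flat manifold contains no rational curves, so Theorem~\ref{B}(ii) follows.

\subsection{The component of the horizontal lines}

Rescaled K3 metrics converge to the Eguchi--Hanson metric as one approaches
the orbifold limit in the Kummer construction; see for instance \cite{Do}.

\begin{prop}\label{kummer}
Let $M_i$ be hyperk\"ahler K3 surfaces converging to the Eguchi--Hanson space
in the pointed $C^\infty$-topology. For large $i$, the function $v$ is not an
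exhaustion of the component of $\Sec(M_i)$ containing the horizontal lines.
\end{prop}

\begin{proof}
The twistor space $X_\infty$ of the Eguchi--Hanson space is the quotient of
\[
\{(u,w)\in\calo(1)^2\oplus\calo(1)^2:\ u_1w_1+u_2w_2=\lambda,\
u\ne0\text{ over }0,\ w\ne0\text{ over }\infty\}
\]
by the action $(\tau u,\tau^{-1}w)$ of $\C^*$; see \cite{HKLR}. The curve
$C=\{\lambda=0,\ w=0\}$ has normal bundle $\calo(-1)^2$. For $0<t\le1$ put
$b=\sqrt{1-t}$, and define a twistor line $s_t$ by
\[
u=(b\lambda,\,t),\qquad w=(b,\,\lambda).
\]
The line $s_1$ is horizontal. As $t\to0$, the lines $s_t$ converge away from
$\lambda=0$ to the line $s_0$ with $u=(1,0)$, $w=(\lambda,\lambda^2)$. The
substitution $\lambda=tz$ exhibits the bubble $C$. We obtain a compact path of
stable maps from $s_1$ to the nodal curve $s_0\cup C$.

We claim that $H^1(TX_\infty)$ vanishes on each of these curves. The normal
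bundle of $s_t$ is the middle cohomology of
\[
\calo\to\calo(k)^2\oplus\calo(2-k)^2\xrightarrow{(w,u)}\calo(2),
\]
where $k=1$ for $t>0$ and $k=0$ for $t=0$. For $t>0$ the second map is
surjective on global sections, which gives the vanishing. For $t=0$ it splits,
with kernel $\calo^2\oplus\calo(2)$. So $TX_\infty$ is globally generated on
$s_0$. Since $H^1(C,TX_\infty)=0$, the claim holds on $s_0\cup C$ too.

Now apply the gluing theorem for unobstructed holomorphic curves
(\cite[Chapter 10]{MS}, \cite{Sw}). Near our path, the space of stable maps is
a manifold in which the nodal curves have real codimension $2$, and this pair
persists under small perturbations of the almost complex structure. The
twistor spaces of the $M_i$ converge smoothly to $X_\infty$ on compact sets.
So for large $i$ they contain a path of smooth rational curves which starts at
a horizontal line and tends to a nodal curve. These curves have degree $1$
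over $\cp$, so they are twistor lines, and their volumes are bounded.
\end{proof}

\section{The Stein property of the space of twistor lines.}\label{s.stein}

We now look at the boundary of $\Sec(M)$ in the Stein space $\rho(\Sb)$. For
K3 surfaces it behaves like a Cartier divisor. In higher dimension it can have
codimension at least $2$.

\subsection{K3 surfaces}

\begin{theorem}\label{k3}
If $M$ is a K3 surface, then $\Sec(M)$ is Stein.
\end{theorem}

\begin{proof}
A K3 surface is not uniruled, so $X$ contains only countably many vertical
rational curves. By Lemma~\ref{rational}, the fibers of the proper map
$\rho:\Sb\to Y$ are countable, and hence finite. Therefore $\Sb$ is Stein. It
remains to take a sequence of twistor lines converging to some
$\Gamma\in\Sb\setminus\Sec(M)$, and to find a holomorphic function on
$\Sec(M)$ which is unbounded on it.

Let $C$ be a vertical component of $\Gamma$, of multiplicity $m$. Take two
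disjoint small hypersurfaces $E_1,E_2\subset X$, transverse to $C$ at smooth
points of the support of $\Gamma$. For $\Gamma'$ near $\Gamma$, the
intersections $\Gamma'\cdot E_1=\sum y_i$ and $\Gamma'\cdot E_2=\sum y'_j$ are
$0$-cycles of degree $m$ depending holomorphically on $\Gamma'$. Using a local
coordinate $\lambda$ on $\cp$, put
\[
f(\Gamma')=\prod_{i,j}\big(\lambda(y_i)-\lambda(y'_j)\big).
\]
This holomorphic function vanishes at $\Gamma$. It has no zeros on $\Sec(M)$,
since a twistor line meets each fiber once.

Let $\mathcal I\subset\calo_\Sb$ be the ideal sheaf of $\Sb\setminus\Sec(M)$.
By the Nullstellensatz, $\mathcal I^k\subset(f)$ near $\Gamma$ for some $k$.
So $1/f$ is a germ of a section of the coherent sheaf
$\mathcal Hom(\mathcal I^k,\calo_\Sb)$. By Cartan's Theorem A,
$1/f=\sum a_ig_i$, where the $a_i$ are holomorphic near $\Gamma$ and the $g_i$
are global sections of this sheaf. The $g_i$ restrict to holomorphic functions
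on $\Sec(M)$, and one of them is unbounded on the sequence.
\end{proof}

\subsection{Small rational curves}

\begin{defn}
A minimal rational curve $C\subset M_\lambda$ is {\bf small} if the map
$f\mapsto f(0)$ has generic rank at most $2n-2$ on every component of $H_C$.
\end{defn}

\begin{prop}\label{small}
If some $M_\lambda$ contains a small rational curve, then $\Sec(M)$ is not
holomorphically convex.
\end{prop}

\begin{proof}
Let $C\subset M_\lambda$ be small, and let $Z\subset M_\lambda$ be the union of
the rational curves homologous to $C$. The Hausdorff dimension of $Z$ is at
most $2(2n-2)$. Suppose that a vertical cycle has rational components, and has
the same class and volume as $C$. By \eqref{vector} it lies in $M_\lambda$,
and by minimality it is a single reduced curve, contained in $Z$.

Take $\ell+C\in\Sb$ as in Proposition~\ref{smooth}, and put $y=\rho(\ell+C)$.
Let $E$ be the analytic set $\rho(\Sb)\setminus\Sec(M)$. Consider points of
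$E$ tending to $y$, and lift them to cycles $s_k+C_k\in\Sb$, with $s_k$ a
twistor line and $C_k\ne0$ vertical. A subsequence converges to a cycle
$\ell+C'\in\Sb\cap\rho^{-1}(y)$. Class and volume are constant on
$\rho^{-1}(y)$, so $C'$ is a single reduced curve. It follows that $C_k\to C'$
and $s_k\to\ell$. For large $k$ the cycle $C_k$ has the class and volume of
$C$, and so it lies in $Z$. It meets $s_k$ by Lemma~\ref{rational}.

Thus the points of $E$ near $y$ have dominant parts $s$ near $\ell$ with
$s(\lambda)\in Z$. As $\ev_\lambda$ is a submersion at $\ell$, these $s$ form
a set of Hausdorff dimension at most $2(4n-2)$. The map $Y_c\to P$ from the
proof of Theorem~\ref{convex} has discrete fibers and depends only on the
dominant part. Hence $\dim_yE\le4n-2$.

But all components of $\rho(\Sb)$ have dimension at least $4n$. By the Riemann
extension theorem on the normalization, every holomorphic function on
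$\Sec(M)$ is bounded near $y$.
\end{proof}

\subsection{Manifolds with a small contraction}

Let $M$ be irreducible. We use $q$ to regard classes of curves as elements of
$H^2(M,\mathbb Q)$. Call a rational class of negative square {\bf exceptional}
if parallel transport to some projective deformation makes it proportional to
the class of a prime divisor. We need two more known results.
\begin{itemize}
\item[(F4)] The reflection in an exceptional class is a monodromy operator. On
any deformation where the class has type $(1,1)$, some non-zero multiple of it
is effective \cite[\S6]{Ma}.
\item[(F5)] Let $z$ be a class of negative square spanning an extremal ray of
the cone of curves of a projective deformation. If a parallel transport of $z$
has type $(1,1)$, it is not orthogonal to any K\"ahler class
\cite[\S5]{AV}, \cite{Mo}.
\end{itemize}
The proof of the following lemma is the deformation argument of \cite{AV} and
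\cite{CMP}.

\begin{lemma}\label{exc}
Let $C\subset M_\lambda$ be minimal with $q(C)<0$. If $C$ is not small, then
its class is exceptional.
\end{lemma}

\begin{proof}
By Lemma~\ref{dim}, there is $f\in H_C$ at which the fiber of the evaluation
map $f\mapsto f(0)$ has dimension at most $2$. Let $\mathcal H$ be the space of
maps from $\cp$ to the fibers of the Kuranishi family of $M_\lambda$, with base
$B$. Then $\dim_f\mathcal H\ge2n+\dim B$. Near $f$, the space $\mathcal H$
maps to the smooth hypersurface $B_C\subset B$ on which the class $C$ has type
$(1,1)$. The fiber through $f$ has dimension at most $2n+1$. So a component of
$\mathcal H$ maps onto a neighborhood of the origin in $B_C$, with fibers of
dimension $2n+1$.

By semicontinuity, evaluation still has fibers of dimension at most $2$ near
$f$. Hyperk\"ahler manifolds are not uniruled, so the curves sweep out a
divisor over each point of this neighborhood. At a very general point the
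Picard rank is $1$, and $h^0$ of each integral multiple of the class $C$ is
locally constant on $B_C$. There we obtain a prime divisor proportional to
$C$, which extends to a prime divisor over all nearby points of $B_C$. Some of
these points are projective, since $q(C)<0$.
\end{proof}

\begin{theorem}\label{flop}
Let $M$ be irreducible, and suppose that some projective deformation $M'$ of
$M$ has an extremal ray with a small contraction. Then $\Sec(M)$ is not Stein.
\end{theorem}

\begin{proof}
Let $z$ span the ray, and let $A$ be the pullback to $M'$ of an ample class
under the contraction. Then $q(A,z)=0$ and $q(z)<0$. An effective divisor $D$
proportional to $z$ would have $D\cdot A^{2n-1}=0$ by the Fujiki relation, so
it would be contracted. By (F4), $z$ is not exceptional.

Transport $z$ to $M$, and choose $\lambda$ such that $z$ has type $(1,1)$ on
$M_\lambda$. By Proposition~\ref{small} it suffices to find a small curve in
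$M_\lambda$. Suppose there is none. Let $G$ be the group generated by the
reflections in the classes of the minimal curves $C\subset M_\lambda$ with
$q(C)<0$. By Lemma~\ref{exc} and (F4), $G$ consists of monodromy operators
acting trivially on $H^{2,0}$. So it is a discrete group of isometries of the
positive cone.

Choose $\alpha$ in the positive cone such that the rational $(1,1)$-classes
orthogonal to $\alpha$ are exactly the multiples of $z$. By discreteness, some
$g\in G$ minimizes $q(g\alpha,[\omega|_{M_\lambda}])$. Applying the reflection
in a minimal curve $C$ with $q(C)<0$, we find that $g\alpha\cdot C\ge0$.
Equality would make $z$ proportional to the exceptional class $g^{-1}C$. So
the inequality is strict. It is also strict when $q(C)\ge0$, because $g\alpha$
lies in the positive cone. Hence $g\alpha$ is positive on all rational curves,
and it is K\"ahler by (F1). But it is orthogonal to $gz$, contradicting (F5).
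\end{proof}

Small contractions exist in the deformation types $K3^{[n]}$ and
$\mathrm{Kum}_n$ for $n\ge2$ \cite{KLM}, in type $OG6$ \cite{MR}, and in type
$OG10$ \cite{MO}. Together with Theorem~\ref{k3}, this proves parts (iii) and
(iv) of Theorem~\ref{B}.

\section{Twisted cotangent bundles.}\label{s.cot}

Fix an induced complex structure on $M$. Its K\"ahler class defines an
extension
\[
0\to\Omega^1M\to E\xrightarrow{\ \nu\ }\calo\to0 ,
\]
and the {\bf twisted cotangent bundle} is $\Omega_\omega M=\nu^{-1}(1)$. It is
the complement of the divisor $D=\mathbb P(\Omega^1M)$ in the manifold
$\mathbb P(E)$ of lines in $E$. The divisor $D$ is the zero set of $\nu$,
regarded as a section of $\calo(1)$.

\begin{lemma}\label{negative}
If $M$ is irreducible, then $\calo(1)|_D$ has a Hermitian metric whose
curvature has a negative eigenvalue at every point.
\end{lemma}

\begin{proof}
Let $\Theta$ be the curvature of the metric induced from $M$, and let
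$H\subset TD$ be the horizontal distribution of the Levi-Civita connection.
The form $\Theta|_H$ is given by the bisectional curvature of $M$. It has
trace zero because $M$ is Ricci-flat. So $\Theta$ has a negative eigenvalue
outside the compact set $K=\{\Theta|_H=0\}$, and $K\ne D$ because $M$ is not
flat.

Put $Lf=\operatorname{tr}_Hdd^cf$. It suffices to find a smooth $f$ with
$Lf<0$ on $K$, for then $\Theta+\eps\,dd^cf$ has the required property when
$\eps>0$ is small. If there is no such $f$, the Hahn--Banach theorem gives a
probability measure supported on $K$ which annihilates the range of $L$.

Decompose functions on $D$ into eigenfunctions of the Laplacian along the
fibers $\mathbb{CP}^{2n-1}$. The $k$-th eigenspaces form a vector bundle $V_k$
on $M$, with the Levi-Civita connection, and $V_0$ is trivial. On sections of
$V_k$ the operator $L$ is a negative multiple of $\nabla^*\nabla$. Indeed, the
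two differ by the action of the Ricci curvature, which is zero. The holonomy
group $Sp(n)$ is transitive on $\mathbb{CP}^{2n-1}$, so $V_k$ has no parallel
sections for $k>0$. Hence the range of $L$ contains all smooth sections of
these $V_k$, and all smooth functions on $M$ with mean zero. The measure must
then be the normalized volume of $D$. This contradicts $K\ne D$.
\end{proof}

\begin{theorem}\label{cot}
If $M$ is flat, then $\Sec(M)\cong\Omega_\omega M$. Otherwise
$\Omega_\omega M$ carries no smooth strictly psh function, and it admits no
holomorphic immersion into the space of twistor lines of any compact
hyperk\"ahler manifold.
\end{theorem}

\begin{proof}
If $M=\R^{4n}/\Gamma$ is flat, both spaces are $(\R^{4n}\otimes\C)/\Gamma$;
compare \cite[Example 8.14]{KV}.

Otherwise a finite cover of $M$ is a product with an irreducible factor. The
twisted cotangent bundle is compatible with covers and products, so we may
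assume that $M$ is irreducible. Extend the metric of Lemma~\ref{negative} to
$\mathbb P(E)$. Then $\psi=-\log|\nu|^2$ is an exhaustion of
$\Omega_\omega M$, and $dd^c\psi$ is a positive multiple of the curvature. As
a point approaches $D$, we have $\partial\psi\ne0$, and the hyperplane
$\ker\partial\psi$ converges uniformly to $TD$. So for large $c$ the form
$dd^c\psi$ has a negative direction in $\ker\partial\psi$ at each point of
$\{\psi=c\}$.

Suppose that $\varphi$ is smooth and strictly psh. Its maximum on
$\{\psi\le c\}$ is attained on the boundary. At the maximum point
$d\varphi=\tau\,d\psi$ with $\tau\ge0$, and the second derivative test gives
$dd^c\varphi\le\tau\,dd^c\psi$ on $\ker\partial\psi$. This is a contradiction.
The last assertion follows, since the pullback of $v$ under an immersion is
smooth and strictly psh by \eqref{levi}.
\end{proof}

This proves Theorem~\ref{B}(v). It also disproves \cite[Conjecture 8.13]{KV},
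even if one keeps only the component of the horizontal lines. The hypotheses
of that conjecture hold for the K3 surfaces of \cite{BBH}, which have a K3
surface as a moduli space of stable bundles of degree zero.

\section{Open questions.}\label{s.open}

\subsection{Connections}

\begin{question}
Which Stein spaces occur as components of $\M$? Does every connected component
have the homotopy type of a finite complex, as a character variety does?
\end{question}

\subsection{Twistor lines}

\begin{question}
Does every non-flat compact hyperk\"ahler manifold contain a rational curve in
some induced complex structure? By Theorem~\ref{exh}, this would show that $v$
is an exhaustion only for flat metrics, with no assumption on $b_2$.
\end{question}

\begin{question}
Does the conclusion of Proposition~\ref{kummer} hold for all K3 metrics? Our
argument is perturbative, and a continuity method would need a bound on the
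volumes along the degenerating path.
\end{question}

\end{document}
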